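\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand\Str{\operatorname{\bf Str}}
\newcommand\Emb{\operatorname{\bf Emb}}
\newcommand\ca{\mathcal{A}}
\newcommand\cc{\mathcal{C}}
\newcommand\cf{\mathcal{F}}
\newcommand\ck{\mathcal{K}}
\newcommand\cl{\mathcal{L}}


\begin{document}
\title{Abstract elementary classes and directed unions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, from the definitions, of Beke and Rosick\'y's characterization of the categories equivalent to abstract elementary classes. It needs neither the Uniformization theorem nor any change of the index of accessibility.
\end{abstract}

\maketitle

\section{Introduction}
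S.~Shelah's abstract elementary classes \cite{S} and the accessible categories of M.~Makkai and R.~Par\'e \cite{MP} both express the idea that large models are assembled from small ones. The former measure smallness by cardinality, the latter by presentability. T.~Beke and J.~Rosick\'y determined exactly which accessible categories are equivalent to abstract elementary classes (\cite{BR}, 5.7). The purpose of this note is to give a simpler proof of their result, which appears below as Corollary \ref{main}.

The main task is to derive the L\"owenheim-Skolem axiom for an accessible category $\ck$ of structures. In \cite{BR}, a submodel of cardinality at most $\mu$ is obtained as a $\mu^+$-presentable object. This requires three facts for all large $\mu$: that $\ck$ is $\mu^+$-accessible (\cite{BR}, 4.1), that its inclusion into the category of all structures preserves $\mu^+$-presentable objects (\cite{BR}, 4.3, which rests on the Uniformization theorem), and that $\mu^+$-presentable structures have cardinality at most $\mu$. We use none of them. The objects from which $\ck$ is built form a set, and for that reason alone their cardinalities are bounded. Every model is thus a directed union of submodels of bounded size, and the union of a small directed subfamily is the submodel required. Presentability in $\ck$ does not enter this argument, so we also obtain the result under a formally weaker hypothesis.

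Besides \cite{BR}, the closest earlier work is that of M.~Lieberman \cite{L}, whose characterization assumes accessibility at all large regular cardinals, and the extension to $\mu$-abstract elementary classes in \cite{BGLRV}, 4.5, which assumes that the inclusion preserves $\kappa$-presentable objects for a suitable $\kappa$. See also \cite{LR}, 3.5 and \cite{V}, 3.17. The tools that we keep are standard. Lemma \ref{canonical} is a relational form of the canonical functor of \cite{AR}, 1.25--1.26, used for the same purpose in \cite{BR}, as is closure under isomorphisms. Lemma \ref{accessible} is Lieberman's argument. The enlargement of a subset of a directed poset to a small directed subset is used in \cite{AR}, 2.11 and \cite{BR}, 4.1 to raise the index of accessibility; the simplification comes from applying it directly to submodels. We include proofs of all these steps.

\section{Accessible categories}
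Categories are locally small and directed posets are nonempty. Let $\mu$ be a regular cardinal. A poset is $\mu$-\textit{directed} if each of its subsets of cardinality less than $\mu$ has an upper bound, and an object $A$ is $\mu$-\textit{presentable} if $\hom(A,-)$ preserves colimits indexed by such posets. In that case every morphism from $A$ to a $\mu$-directed colimit factorizes through a component of the colimit cocone. When all morphisms are monomorphisms this condition is also sufficient, since the comparison map from the colimit of the hom-sets is then automatically injective.

A $\mu$-\textit{accessible} category is one with $\mu$-directed colimits in which all objects are $\mu$-directed colimits of members of a fixed set of $\mu$-presentable objects. We say \textit{accessible} if this holds for some $\mu$, and \textit{finitely accessible} if it holds for $\mu=\aleph_0$.

Signatures will be finitary, one-sorted and relational; this loses no generality, see Remark \ref{conventions}. Structures may be empty, so every subset of a structure is a substructure. We write $\Str(\Sigma)$ for the category of $\Sigma$-structures with homomorphisms. Its subcategory $\Emb(\Sigma)$ has the same objects, and its morphisms are the \textit{embeddings}, i.e., the injective homomorphisms reflecting the relations.

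\begin{rem}\label{colimits}
$\Emb(\Sigma)$ has directed colimits, and a cocone over a directed diagram in $\Emb(\Sigma)$ is a colimit if and only if it is jointly surjective. Indeed, a jointly surjective cocone is a colimit of the underlying sets, and the induced map to any other cocone is an embedding because each finite tuple comes from a single stage. Such a cocone always exists: take the colimit of the underlying sets, and interpret each relation by the union of its images.
\end{rem}

\begin{lemma}\label{canonical}
For every finitely accessible category $\cl$ there are a signature $\Sigma$ and a full and faithful functor $E:\cl\to\Str(\Sigma)$ which sends monomorphisms to embeddings, and directed colimit cocones to jointly surjective cocones.
\end{lemma}
\begin{proof}
Let $\ca$ be a small full subcategory of finitely presentable objects of which every object is a directed colimit. The elements of $EL$ are the morphisms $x:A\to L$ with $A\in\ca$. Each $a:A'\to A$ in $\ca$ gives a binary relation symbol, interpreted in $EL$ as
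$$
\{(x,xa)\mid x:A\to L\}.
$$
Thus a map $\varphi:EL\to EL'$ is a homomorphism precisely when it preserves domains and satisfies $\varphi(xa)=\varphi(x)a$. Put $E(f)(x)=fx$. If $f$ is a monomorphism, then $E(f)$ is injective and $fy=fxa$ implies $y=xa$, so $E(f)$ is an embedding. If $(l_i:L_i\to L)$ is a directed colimit, then every $x\in EL$ factorizes through some $l_i$, so the maps $E(l_i)$ are jointly surjective.

Finally, let $\varphi:EL\to EL'$ be a homomorphism, and choose a directed colimit $(l_i:L_i\to L)$ with all $L_i\in\ca$. The morphisms $\varphi(l_i):L_i\to L'$ form a cocone, so there is exactly one $f:L\to L'$ with $fl_i=\varphi(l_i)$ for all $i$. Every $x\in EL$ has the form $l_ia$, whence $\varphi(x)=\varphi(l_i)a=fx$. Hence $f$ is the unique morphism with $E(f)=\varphi$.
\end{proof}

\section{Abstract elementary classes}
We follow the terminology of \cite{BR}, 4.9 and 5.1.

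\begin{defi}
A functor $H:\ck\to\cl$ is \textit{full with respect to isomorphisms} if every isomorphism $HA\to HB$ is the image of an isomorphism $A\to B$. It is \textit{nearly full} if a morphism $f:HA\to HB$ is the image of a morphism $A\to B$ whenever $H(g)f=H(h)$ for some $g:B\to C$ and $h:A\to C$.
\end{defi}

Given a subcategory $\ck$ of $\Emb(\Sigma)$, we call a substructure $A\subseteq B$ \textit{strong} if the inclusion $A\to B$ is a morphism of $\ck$.

\begin{defi}\label{aec}
An \textit{abstract elementary class} is a subcategory $\ck$ of some $\Emb(\Sigma)$ such that
\begin{enumerate}
\item[(A1)] every isomorphism with domain in $\ck$ belongs to $\ck$,
\item[(A2)] the inclusion $\ck\to\Emb(\Sigma)$ is nearly full,
\item[(A3)] $\ck$ has directed colimits and the inclusion preserves them,
\item[(A4)] for some infinite cardinal $\lambda$, every subset $X$ of every $B\in\ck$ lies in a strong substructure of $B$ of cardinality at most $|X|+\lambda$.
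\end{enumerate}
\end{defi}

\begin{rem}\label{conventions}
This is the definition of \cite{BR}, 5.4, where (A1) and (A3) together are called closure under directed colimits. Sorts and finitary operations are allowed there. Replacing sorts by unary relations and operations by their graphs changes neither embeddings, nor cardinalities, nor directed colimits, and so affects none of (A1)--(A4). Also, (A4) is stated there for substructures in place of subsets. This is equivalent, since we may enlarge $\lambda$ and $X$ generates a substructure of cardinality at most $|X|+|\Sigma|+\aleph_0$.
\end{rem}

\begin{rem}\label{unions}
Assume (A1)--(A3). By (A1), the image of a morphism of $\ck$ is a strong substructure. Now let $\cf$ be a family of strong substructures of $B$, directed by inclusion. It is a diagram in $\ck$ by (A2). By (A3) and \ref{colimits}, the induced morphism from its colimit to $B$ has image $\bigcup\cf$. Hence \textit{$\bigcup\cf$ is a strong substructure of $B$, and it is the colimit of $\cf$ in $\ck$.}
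\end{rem}

\begin{lemma}\label{accessible}
Let $\ck$ satisfy {\rm (A1)--(A3)} and let $\mu$ be a regular cardinal. Suppose that, in each $B\in\ck$, every subset of cardinality less than $\mu$ lies in a strong substructure of cardinality less than $\mu$. Then $\ck$ is $\mu$-accessible.
\end{lemma}
\begin{proof}
Since $\mu$ is regular, the strong substructures of $B$ of cardinality less than $\mu$ form a $\mu$-directed family with union $B$. By \ref{unions}, $B$ is their colimit. Up to isomorphism there is only a set of objects $A\in\ck$ with $|A|<\mu$, and it remains to see that they are $\mu$-presentable. Consider a $\mu$-directed colimit $(b_i:B_i\to B)$ and a morphism $f:A\to B$ in $\ck$. The images of the $b_i$ cover $B$, so one of them contains $f(A)$. Then $f=b_ig$ for an embedding $g$, which belongs to $\ck$ by (A2).
\end{proof}

The equivalence of (i) and (ii) below is \cite{BR}, 5.5. Passing through (iii) is what shortens its proof.

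\begin{theo}\label{ls}
For a subcategory $\ck$ of $\Emb(\Sigma)$ satisfying {\rm (A1)--(A3)}, the following are equivalent:
\begin{enumerate}
\item[(i)] $\ck$ is an abstract elementary class,
\item[(ii)] $\ck$ is accessible,
\item[(iii)] there is a set $\cc$ of objects of $\ck$ such that every object is a directed colimit in $\ck$ of members of $\cc$.
\end{enumerate}
\end{theo}
\begin{proof}
Lemma \ref{accessible} with $\mu=\lambda^+$ shows that (i) implies (ii), and (ii) implies (iii) by definition.

Assume (iii), and let $\lambda$ be an infinite cardinal with $|C|\leq\lambda$ for all $C\in\cc$. Consider $B\in\ck$ and $X\subseteq B$. Taking the images of a colimit cocone, we write $B$ as the union of a directed family $\cf$ of strong substructures of cardinality at most $\lambda$. Choose a nonempty $\cf_0\subseteq\cf$ which covers $X$ and has at most $|X|+1$ members. Obtain $\cf_{n+1}$ from $\cf_n$ by adding one upper bound in $\cf$ for each pair of members. The family $\bigcup_{n<\omega}\cf_n$ is directed and has at most $|X|+\aleph_0$ members. By \ref{unions}, its union is a strong substructure of $B$. This substructure contains $X$ and has cardinality at most
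$$
(|X|+\aleph_0)\cdot\lambda=|X|+\lambda.
$$
Thus (A4) holds.
\end{proof}

\begin{coro}[\cite{BR}, 5.7]\label{main}
For a category $\ck$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\ck$ is equivalent to an abstract elementary class;
\item[(b)] $\ck$ is accessible, it has directed colimits, all its morphisms are monomorphisms, and there is a faithful functor $H:\ck\to\cl$ to a finitely accessible category which is full with respect to isomorphisms, is nearly full, and preserves directed colimits and monomorphisms.
\end{enumerate}
\end{coro}
\begin{proof}
Assume (a). Since (b) is invariant under equivalence, we may suppose that $\ck$ is an abstract elementary class in $\Emb(\Sigma)$. It is accessible by \ref{ls}, and $\Emb(\Sigma)$ is finitely accessible by \ref{accessible} with $\mu=\aleph_0$. All morphisms of both categories are monomorphisms, and the inclusion has the remaining properties by (A1)--(A3).

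Assume (b), and take $E:\cl\to\Str(\Sigma)$ from \ref{canonical}. Every $H(f)$ is a monomorphism, so $EH$ gives a functor
$$
G:\ck\to\Emb(\Sigma).
$$
It preserves directed colimits by \ref{canonical} and \ref{colimits}. Since $E$ is full and faithful, $G$ is, like $H$, faithful, full with respect to isomorphisms and nearly full.

It remains to close the image of $G$ under isomorphisms. Let the objects of $\ck'$ be the structures isomorphic to values of $G$. Given isomorphisms $u:GA\to M$ and $v:GB\to N$, put an embedding $\varphi:M\to N$ into $\ck'$ if
$$
v^{-1}\varphi u=G(f)\quad\text{for some } f:A\to B.
$$
This condition does not depend on the choice of $(A,u)$ and $(B,v)$, because two choices differ by isomorphisms between values of $G$, and these come from $\ck$. Hence $\ck'$ is a subcategory of $\Emb(\Sigma)$. It satisfies (A1), since for an isomorphism $\varphi$ we may take $v=\varphi u$. Taking identities for $u$ and $v$ shows that $G:\ck\to\ck'$ is full, and thus an equivalence. Consequently $\ck'$ is accessible and inherits (A2) and (A3) from $G$. By \ref{ls}, it is an abstract elementary class.
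\end{proof}

\begin{rem}
(1) In \cite{BR}, the functor $H$ is called an embedding. Nothing changes if this is understood to include injectivity on objects, which can always be arranged by adding isomorphic copies of objects to $\cl$.

(2) In passing from (b) to (a), the accessibility of $\ck$ was used only through \ref{ls}(iii). It can therefore be replaced in (b) by the existence of a set $\cc$ of objects, not assumed presentable, of which every object is a directed colimit. The proof gives (A4) with the explicit cardinal
$$
\lambda=\aleph_0+\sup_{C\in\cc}\,\sum_{A\in\ca}|\hom(A,HC)|,
$$
where $\ca$ is as in the proof of \ref{canonical}.
\end{rem}

\end{document}
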